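\documentclass[12pt]{article}
\title{Non-vanishing and zero-free regions for the\\ $L$-function of every abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Fr}{\mathrm{Frob}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the theorem of Hadamard and de la Vall\'ee Poussin for the $L$-function of an arbitrary abelian variety $A$ over a number field, using the recently announced Riemann hypothesis for Artin $L$-functions in place of automorphy. We show that $|L(\sigma+it,A)|\gg(\sigma-1)^{\varepsilon}$ as $\sigma\to1^+$, for every real $t$ and every $\varepsilon>0$. If the $L$-function continues to a larger half-plane with polynomial growth, we obtain a classical zero-free region, uniform in Dirichlet twists and with no exceptional zero.
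\end{abstract}

\section{Introduction}

To keep the zeroes of an $L$-function away from the line $\sigma=1$, where $s=\sigma+it$, one usually multiplies it by companions chosen so that the logarithm of the product has non-negative coefficients. For $\zeta(s)$ the companions are shifts of $\zeta(s)$ itself. Bellotti, Trudgian and Yang \cite{BTY}, refining work of Heath-Brown \cite{HB}, obtained in this way the zero-free region $\sigma>1-1/(4.896\log t)$ for $t\ge3$. Since then the half-plane $\sigma>7/8$ has been reached \cite{OpenAI}, and then the Riemann hypothesis for Dirichlet $L$-functions, by Alp\"oge with Claude (see \cite{Banks}). The latest result in this line is the following; we refer to Liu \cite{Liu}, who builds on work of OpenAI, and also to \cite{ERH}.

\begin{thmA}
The non-trivial zeroes of every Dedekind zeta-function lie on the line $\sigma=1/2$. The Artin $L$-function of every non-trivial irreducible character is entire, and hence its non-trivial zeroes lie on the same line.
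\end{thmA}

We take Theorem A as given. Its proofs are recent preprints which we have not checked, and a reader who prefers to may regard it as the hypothesis of this paper.

The question of non-vanishing thus passes to $L$-functions that are not of Artin type, and the first of these come from curves and abelian varieties. Let $A$ be an abelian variety of dimension $g\ge1$ over $\Q$. At a prime $p$ of good reduction, write the eigenvalues of Frobenius as $\alpha_j(p)\sqrt p$, so that $|\alpha_j(p)|=1$, and put $\lambda(p)=\sum_{j\le 2g}\alpha_j(p)$. At the other primes put $\lambda(p)=0$. For a Dirichlet character $\chi$ modulo $q$ we study
\[
L(s,A,\chi)=\prod_{p\text{ good}}\ \prod_{j=1}^{2g}\left(1-\frac{\alpha_j(p)\chi(p)}{p^s}\right)^{-1}\qquad(\sigma>1),
\]
and we write $\LL=\log(q(|t|+3))$. The omitted Euler factors are harmless. Restriction of scalars preserves the $L$-function \cite{Milne}, so our results cover abelian varieties over all number fields.

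The classical argument now needs the tensor square of $L(s,A,\chi)$ as a companion, and this is accessible only through automorphic forms. Non-vanishing on $\sigma=1$ is known when $A$ is automorphic \cite{JS} or potentially automorphic. Examples are elliptic curves over CM fields \cite{Ten} and abelian surfaces over totally real fields \cite{BCGP}. For a general $A$, such as the Jacobian of a typical curve of large genus, we know of no improvement on the trivial estimate
\begin{equation}\label{trivial}
|L(\sigma+it,A,\chi)|\gg(\sigma-1)^{2g}\qquad(1<\sigma\le2).
\end{equation}

Our proof rests on two ideas. The first is that the Riemann hypothesis stops a number field from having too many primes of degree one, a principle used by Ihara \cite{Ihara}. We apply it to fields generated by algebraic points on a variety, and deduce that the variety cannot have too many points modulo $p$, on average over $p$. The second is modelled on Deligne's use of products and hyperplane sections \cite{Deligne}: a loss that is the same for all varieties can be amplified away. We shall find that the loss in the first step is an absolute constant for all surfaces, while a surface can carry any number of copies of $A$ in its cohomology. Together these replace the exponent $2g$ in \eqref{trivial} by $\varepsilon$.

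\begin{thm}\label{main}
For every $A$ and every $\varepsilon>0$ there is a constant $C=C(A,\varepsilon)$ such that, for all $\chi$ and all real $t$,
\begin{equation}\label{logder}
\Re\frac{L'}{L}(\sigma+it,A,\chi)\le\frac{\varepsilon}{\sigma-1}+C\LL\qquad(1<\sigma\le2).
\end{equation}
Consequently $|L(\sigma+it,A,\chi)|\gg_{A,\varepsilon,q,t}(\sigma-1)^\varepsilon$ in the same range. In particular, no meromorphic continuation of $L(s,A,\chi)$ can vanish at a point of the line $\sigma=1$.
\end{thm}

No analytic continuation is assumed in \eqref{logder}. We first prove a version for finite sums.

\begin{lemma}\label{mainlem}
For every $A$ and every $\varepsilon>0$ there is a constant $C=C(A,\varepsilon)$ such that, for all $P>1$, all $\chi$ and all real $t$,
\[
\Re\sum_{p\le P}\frac{\lambda(p)\chi(p)\log p}{p^{1+it}}\left(1-\frac{\log p}{\log P}\right)\ge-\varepsilon\log P-C\LL .
\]
\end{lemma}

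To deduce Theorem \ref{main}, put $\delta=\sigma-1$ and $P=e^Y$. Multiply the inequality of Lemma \ref{mainlem} by $\delta^2Ye^{-\delta Y}$ and integrate over $Y>0$. Since $\delta^2\int_u^\infty(Y-u)e^{-\delta Y}\,dY=e^{-\delta u}$, we get
\[
\Re\sum_p\frac{\lambda(p)\chi(p)\log p}{p^{\sigma+it}}\ge-\frac{2\varepsilon}{\delta}-C\LL .
\]
The sum here equals $-L'/L(\sigma+it,A,\chi)+O(g)$, which gives \eqref{logder} after renaming the constants. Integrating \eqref{logder} from $\sigma$ to $2$ gives the lower bound for $|L|$. A zero at $1+it$ would force $|L(\sigma+it,A,\chi)|\ll\sigma-1$, contradicting this bound with $\varepsilon=1/2$.

The uniformity in \eqref{logder} yields a zero-free region as soon as there is a function to the left of $\sigma=1$ of which to speak. The hypothesis below is much weaker than the Hasse--Weil conjecture, and it concerns no other $L$-function.

\begin{thm}\label{region}
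Let $0<\eta\le1/2$ and $B\ge1$. There is a constant $c=c(A,\eta,B)>0$ with the following property. If $L(s,A,\chi)$ continues holomorphically to $\sigma>1-\eta$, and is bounded there by $(q(|t|+3))^B$, then
\[
L(\sigma+it,A,\chi)\ne0\qquad\text{for}\qquad\sigma>1-\frac{c}{\log(q(|t|+3))}.
\]
\end{thm}

Indeed, let $\beta+it$ be a zero with $\beta>1-\eta/4$. We apply Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Tit} to the disc of radius $\eta$ about $s_0=1+\eta/8+it$, noting that $|L(s_0,A,\chi)|\gg_{g,\eta}1$. It gives
\[
\frac{L'}{L}(s,A,\chi)=\sum_{|\rho-s_0|\le\eta/2}\frac1{s-\rho}+O(\LL)\qquad(|s-s_0|\le\eta/4).
\]
Every zero $\rho$ has $\Re\rho\le1$, so each term has positive real part when $\sigma>1$. By \eqref{logder} with $\varepsilon=1/2$, there is a constant $C'\ge2/\eta$ such that
\[
\frac1{\sigma-\beta}\le\frac1{2(\sigma-1)}+C'\LL\qquad(1<\sigma\le1+\eta/8).
\]
Taking $\sigma=1+1/(4C'\LL)$ gives $1-\beta\ge1/(12C'\LL)$, which proves Theorem \ref{region}.

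Note that real characters need no exception in Theorem \ref{region}. For general automorphic $L$-functions, the known way to exclude an exceptional zero assumes cases of functoriality \cite{HR}.

Theorem \ref{main} also says that the upper half of Weil's bound is, on average over $p$, never approached.

\begin{cor}\label{curves}
Let $\mathcal C$ be a smooth, projective, geometrically connected curve of genus $g\ge 1$ over $\Q$. Then, summing over primes of good reduction,
\[
\limsup_{x\to\infty}\frac1{\log\log x}\sum_{p\le x}\frac1p\cdot\frac{\#\mathcal C(\F_p)-p-1}{\sqrt p}\le0 .
\]
For each $\kappa>0$, the primes with $\#\mathcal C(\F_p)\le p+1+\kappa\sqrt p$ have lower logarithmic density at least $\kappa/(2g+\kappa)$ among all primes.
\end{cor}

To see this, let $A$ be the Jacobian, so that $\#\mathcal C(\F_p)=p+1-\lambda(p)\sqrt p$. The first claim follows from Theorem \ref{main}, because $\log L(1+1/\log x,A,1)=\sum_{p\le x}\lambda(p)/p+O(g)$. The second follows from the first and $|\lambda(p)|\le2g$.

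There are two things that we do not prove. We exclude zeroes on $\sigma=1$ but not poles, so Corollary \ref{curves} is one half of the Sato--Tate prediction that $\lambda(p)$ has mean zero (see Remark \ref{poles}). We also obtain no zero-free half-plane; that problem remains open even for non-CM elliptic curves over $\Q$ (see \cite{Sono}).

In \S\ref{reasons} we explain why surfaces are the right objects. We choose the surface in \S\ref{surface}, construct number fields from it in \S\ref{family}, and record the explicit formula in \S\ref{test}. Lemma \ref{mainlem} is proved in \S\ref{proof}.

\section{Reasons for choosing a surface}\label{reasons}

This section is motivation only. Let $K$ be a number field with discriminant $d_K$, and let $1+a_K(p)$ be the number of its primes of norm $p$. The explicit formula for $\zeta_K(s)/\zeta(s)$, with a test function that makes every zero count positively, gives roughly
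\begin{equation}\label{rough1}
2\sum_{p\le P}\frac{a_K(p)\log p}{\sqrt p}\left(1-\frac{\log p}{\log P}\right)\le\log|d_K| .
\end{equation}
Now let $V$ be a variety of dimension $m$, and let $K$ be the field of a point cut out on $V$ by $m$ random equations. A given point of $V(\F_p)$ should satisfy these equations with probability $p^{-m}$. The mean value of $1+a_K(p)$ should therefore be
\[
\frac{\#V(\F_p)}{p^m}=1-\frac{\lambda_V(p)}{\sqrt p}+O\left(\frac1p\right),
\]
where $\lambda_V(p)\sqrt p$ is the trace of Frobenius on $H^1(V)$. Averaging \eqref{rough1} over $K$ then gives
\begin{equation}\label{rough2}
2\sum_{p\le P}\frac{\lambda_V(p)\log p}{p}\left(1-\frac{\log p}{\log P}\right)\ge-\max_K\log|d_K| .
\end{equation}
Secondary terms of size $p^{-1/2}$ in a family are familiar from the work of Nagao \cite{Nagao} and of Sarnak, Shin and Templier \cite{SST}. There one feeds in information on a Hasse--Weil $L$-function to learn about the family, whereas we argue in the other direction. Breuillard and Varj\'u \cite{BV} also combine the Riemann hypothesis for Dedekind zeta-functions with the mean number of roots of a random equation modulo $p$, in order to prove irreducibility.

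To be equidistributed modulo primes up to $P$, the equations must be drawn from a set whose size is a power of $P$. The right side of \eqref{rough2} is then $-C\log P$, and at first sight this is no better than the trivial bound. However, if the equations have large degree and small coefficients, then $C$ can be made to depend only on $m$. So we look for varieties of fixed dimension with $\lambda_V=N\lambda$, where $N$ is as large as we please. A curve in $A^N$ will not do, since its $H^1$ has an extra part about which we know nothing. A surface in $A^N$ will, by the Lefschetz hyperplane theorem. Dividing \eqref{rough2} by $N$ then gives Lemma \ref{mainlem}.

\section{The surface}\label{surface}

Fix $A$ and an integer $N\ge2$. From now on implied constants may depend on $A$ and $N$, and on the objects fixed in this section, unless they are called absolute. They never depend on $P$, $\chi$, $t$ or the field $K$.

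\begin{lemma}\label{surflem}
There is an absolutely irreducible $\Phi\in\Z[x,y,z]$, of total degree $d$ say, in which $z^d$ has coefficient $1$, such that the affine surface $V:\Phi=0$ satisfies
\[
\#V(\F_p)=p^2-N\lambda(p)p^{3/2}+O(p).
\]
\end{lemma}

\begin{proof}
Embed $A^N$ in a projective space over $\Q$. By Bertini's theorem we may cut it successively by $Ng-2$ rational hyperplanes so that each section is smooth and geometrically connected. Call the resulting surface $S$. By the weak Lefschetz theorem, passing to a smooth hyperplane section of a variety of dimension at least $3$ does not change $H^1$. Hence $H^1(S_{\overline\Q},\Q_\ell)\cong H^1(A_{\overline\Q},\Q_\ell)^{N}$ as Galois modules.

For large $p$ the trace of Frobenius on $H^1(S)$ is thus $N\lambda(p)p^{1/2}$. By Poincar\'e duality the trace on $H^3(S)$ is $N\lambda(p)p^{3/2}$, and by \cite{Deligne} the trace on $H^2(S)$ is $O(p)$. The trace formula gives $\#S(\F_p)=p^2-N\lambda(p)p^{3/2}+O(p)$.

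By the primitive element theorem, $S$ is birational over $\Q$ to a surface $\Phi_0=0$, where $\Phi_0\in\Z[x,y,z]$ is absolutely irreducible of some total degree $d$. After a linear change of variables, $z^d$ has a coefficient $c\ne0$. Put $\Phi=c^{d-1}\Phi_0(x,y,z/c)$. Then $S$ and $V$ have isomorphic dense open subsets, and the complements have $O(p)$ points modulo $p$. The finitely many primes excluded along the way are absorbed in the error term.
\end{proof}

Let $G_1,G_2\in\Z[x,y,z]$ have total degree at most $9d$. We put
\[
h_1=x^{18d}+G_1,\qquad h_2=y^{18d}+G_2,\qquad \OO=\Z[x,y,z]/(\Phi,h_1,h_2),\qquad n=324d^3,
\]
and write $Z$ for the scheme $\Phi=h_1=h_2=0$.

\begin{lemma}[The discriminant]\label{disclem}
The ring $\OO$ is a free $\Z$-module of rank $n$. If the coefficients of $G_1$ and $G_2$ are at most $H$ in absolute value, where $H\ge1$, then every point of $Z(\mathbb C)$ has coordinates $\ll H^{1/(9d)}$, and the discriminant $\Delta$ of $\OO$ satisfies $|\Delta|\ll H^{74n/9}$.
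\end{lemma}

\begin{proof}
In the graded lexicographic order with $z>y>x$, the leading terms of $\Phi,h_1,h_2$ are $z^d$, $x^{18d}$ and $y^{18d}$. These are monic and pairwise coprime, so the three polynomials form a Gr\"obner basis, over any ring of coefficients. The $n$ monomials
\begin{equation}\label{basis}
x^iy^jz^k\qquad(0\le i,j<18d,\quad0\le k<d)
\end{equation}
therefore form a basis of $\OO$.

Let $(x,y,z)\in Z(\mathbb C)$ and $T=\max(1,|x|,|y|)$. The coefficient of $z^{d-j}$ in $\Phi$ has degree at most $j$, so $|z|\ll T$. The equations $h_1=h_2=0$ then give $T^{18d}\ll HT^{9d}$, that is, $T\ll H^{1/(9d)}$.

The monomials \eqref{basis} have degree less than $37d$, so their values on $Z(\mathbb C)$ are $\ll H^{37/9}$. If $\Delta\ne0$ then $Z(\mathbb C)$ has $n$ points, and $\Delta$ is the square of the determinant of the $n\times n$ matrix of these values.
\end{proof}

\begin{lemma}[The Galois group]\label{galoislem}
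There are an integer $M\ge1$ and polynomials $G_1^0,G_2^0\in\Z[x,y,z]$ of degree at most $9d$ with the following property. Suppose that $G_i=G_i^0+MR_i$ for $i=1,2$, where $R_i$ has degree at most $9d$ and non-negative integer coefficients. Then $K=\OO\otimes\Q$ is a field, and the Galois group of its normal closure is doubly transitive on the $n$ embeddings of $K$.
\end{lemma}

\begin{proof}
First let the coefficients $u$ of $G_1$ and $G_2$ be indeterminates. As in Lemma \ref{disclem}, the ring $\OO_u=\Q[u][x,y,z]/(\Phi,h_1,h_2)$ is free of rank $n$ over $\Q[u]$. On solving $h_1=h_2=0$ for the two constant coefficients, we see that $\OO_u$ is a polynomial ring over the domain $\Q[x,y,z]/(\Phi)$. So $\OO_u$ is a domain, and $K_u=\OO_u\otimes\Q(u)$ is a field of degree $n$ over $\Q(u)$.

Consider the variety of triples $(u,w,w')$, where $w\ne w'$ are points of $V$ at which $h_1$ and $h_2$ both vanish. Prescribing the values of $G_i$ at two distinct points imposes two independent linear conditions on its coefficients. This variety is therefore a bundle of affine spaces over the complement of the diagonal in $V\times V$. It is irreducible, since $V$ is absolutely irreducible. Its generic fibre over the space of $u$ is then irreducible too, and the geometric points of this fibre are the ordered pairs of distinct embeddings of $K_u$. So the Galois group $\Gamma$ of the normal closure of $K_u$ is doubly transitive.

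Let $Q(u,T)$ be the characteristic polynomial of an element of $\OO_u$ that generates $K_u$. By Hilbert's irreducibility theorem, for all $u'$ in some Hilbert set the polynomial $Q(u',T)$ is separable and has Galois group $\Gamma$, as a permutation group \cite[\S3.3]{Serre}. For such $u'$, the $n$-dimensional algebra $\OO\otimes\Q$ contains an element with irreducible characteristic polynomial, so it is a field with group $\Gamma$. Finally, Schinzel \cite{Schinzel} proved that every Hilbert set over $\Q$ contains a product of arithmetic progressions of integers. We take $M$ to be a common multiple of their moduli, and let their first terms define $G_1^0$ and $G_2^0$.
\end{proof}

\section{The family of fields}\label{family}

Let $r=d^3$. Call $b\in\Z[x,y,z]$ \emph{reduced} if it has degree less than $d$ in each variable. Such a polynomial has $r$ coefficients and total degree less than $3d$. Let $\mathcal B(X)$ be the set of the $X^r$ reduced polynomials with coefficients in $\{0,1,\dots,X-1\}$. For $v>1$ let $X_v$ be the least power of $2$ with $X_v^r\ge v^{2/5}$, so that
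\begin{equation}\label{Xv}
v^{2/5}\le X_v^r<2^rv^{2/5}.
\end{equation}

Our coefficients will be far smaller than most of the primes considered. We obtain equidistribution from the following case of a theorem of Bourgain. Here $e_p(a)=\exp(2\pi ia/p)$.

\begin{lemma}[Bourgain \cite{Bourgain}]\label{bourgain}
There is an absolute constant $\theta>0$ such that the following holds for all large primes $p$. If $a\in\F_p^\times$, and each of $S_1,S_2,S_3\subseteq\F_p$ has at least $p^{2/5}$ elements, then
\[
\bigg|\sum_{x_1\in S_1}\sum_{x_2\in S_2}\sum_{x_3\in S_3}e_p(ax_1x_2x_3)\bigg|\le p^{-\theta}|S_1||S_2||S_3|.
\]
\end{lemma}

\begin{definition}[The random field $K$]\label{famdef}
Let $P\ge10$, $Y=\log P$ and $J=\lceil2/\theta\rceil$. Choose $6J$ polynomials $b_{ijk}$ independently and uniformly from $\mathcal B(X_P)$, and put
\[
G_i=G_i^0+M\sum_{j=1}^Jb_{ij1}b_{ij2}b_{ij3}\qquad(i=1,2).
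\]
Let $K=\OO\otimes\Q$, let $1+a_K(p)$ be the number of primes of $K$ of norm $p$, and let $\E$ denote the mean over all choices.
\end{definition}

Lemma \ref{galoislem} applies to every choice, and Lemma \ref{disclem} applies with $H\ll X_P^3$. Since $74n/3=7992r$, it follows from \eqref{Xv} that
\begin{equation}\label{discbound}
\log|d_K|\le\log|\Delta|\le7992\log X_P^r+O(1)\le3196.8\,Y+O(1).
\end{equation}
The size of the coefficient of $Y$ is unimportant. What matters is that it does not depend on $N$.

We shall also use the estimate
\begin{equation}\label{divisors}
\sum_{p\mid m}\frac{\log p}{\sqrt p}\ll\sqrt{\log(3m)}\qquad(m\ge1),
\end{equation}
which follows on splitting the sum at $p=\log(3m)$.

\begin{lemma}[The bias of the family]\label{biaslem}
We have
\[
\sum_{p\le P}\frac{\log p}{\sqrt p}\left|\E\,a_K(p)+\frac{N\lambda(p)}{\sqrt p}\right|\ll Y^{9/10}.
\]
\end{lemma}

\begin{proof}
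Fix $p_0\ge5$ such that, for $p>p_0$, Lemma \ref{bourgain} applies, $p\nmid M$, and $\Phi$ is irreducible modulo $p$. The last is possible because $\Phi$ is absolutely irreducible. As $|a_K(p)|\le n$, the primes $p\le\max(p_0,Y)$ contribute $O(\sqrt Y)$. For the rest of the proof let $\max(p_0,Y)<p\le P$.

Call $w\in V(\F_p)$ \emph{special} if $b(w)=0$ for some non-zero reduced polynomial $b$ whose coefficients are less than $X_p$ in absolute value. Call $w$ \emph{ordinary} otherwise. This distinction does not depend on $K$. Let $\mathrm{sp}_K(p)$ and $\mathrm{or}_K(p)$ count the special and the ordinary points of $Z(\F_p)$.

The points of $Z(\F_p)$ are the homomorphisms $\OO\to\F_p$. There are at most $n$ of these, and exactly $1+a_K(p)$ if $p\nmid\Delta$. Hence
\begin{equation}\label{split}
1+a_K(p)=\mathrm{or}_K(p)+\mathrm{sp}_K(p)+O(1_{p\mid\Delta}).
\end{equation}
By \eqref{discbound} and \eqref{divisors}, the last term contributes $O(\sqrt Y)$ to the sum in the lemma.

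\medskip
\emph{Ordinary points.} Let $w$ be ordinary. Evaluation at $w$ is then injective on every translate of $\mathcal B(X_p)$. Since $X_p$ divides $X_P$, the set $\mathcal B(X_P)$ is a disjoint union of such translates. Condition on the translates that contain $b_{ij1}$, $b_{ij2}$ and $b_{ij3}$. Their values at $w$ are then independent, and uniformly distributed on three sets of size $X_p^r\ge p^{2/5}$. By Lemma \ref{bourgain},
\[
\big|\E\,e_p\big(aMb_{ij1}(w)b_{ij2}(w)b_{ij3}(w)\big)\big|\le p^{-\theta}\qquad(a\in\F_p^\times).
\]
The $J$ products in $G_i$ are independent, so $|\E\,e_p(ah_i(w))|\le p^{-\theta J}\le p^{-2}$. Summing over $a$, we find that $h_i(w)=0$ with probability $p^{-1}+O(p^{-2})$. As $h_1$ and $h_2$ are independent, $w$ lies in $Z(\F_p)$ with probability $p^{-2}+O(p^{-3})$.

Next we count the special points of $V(\F_p)$. Their definition involves at most $(2X_p)^r\ll p^{2/5}$ polynomials $b$. Each is non-zero modulo $p$, because $X_p<2p^{2/5}<p$, and has degree less than $d$ in $z$. It is therefore coprime to $\Phi$ modulo $p$, and has $O(p)$ zeroes on $V(\F_p)$. So there are $O(p^{7/5})$ special points, and Lemma \ref{surflem} gives
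\begin{equation}\label{ordinary}
\E\,\mathrm{or}_K(p)=\big(\#V(\F_p)+O(p^{7/5})\big)\big(p^{-2}+O(p^{-3})\big)=1-\frac{N\lambda(p)}{\sqrt p}+O(p^{-3/5}).
\end{equation}
The error here contributes $\ll\sum_pp^{-11/10}\log p\ll1$.

\medskip
\emph{Special points.} We bound these for each $K$ separately. Let $b$ be a non-zero reduced polynomial with coefficients less than $X_P$ in absolute value.

We claim that $b\ne0$ in $K$. Otherwise all $n$ points of $Z(\mathbb C)$ lie on the curve $\Phi=b=0$, which has degree at most $3d^2$. Since $Z(\mathbb C)$ is finite, on each component of this curve one of $h_1,h_2$ does not vanish identically. B\'ezout's theorem then gives $n\le18d\cdot3d^2=54d^3$, which is false.

By Lemma \ref{disclem}, every conjugate of $b$ in $K$ is $\ll X_PH^{1/3}\ll X_P^2$. The ring $\OO/b\OO$ is thus finite, of order $|N_{K/\Q}(b)|\ll X_P^{2n}$. Distinct pairs $(p,w)$ with $w\in Z(\F_p)$ and $b(w)=0$ give distinct maximal ideals of this ring, with residue fields $\F_p$. By the Chinese remainder theorem,
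\[
\sum_p\#\{w\in Z(\F_p):b(w)=0\}\log p\le\log|N_{K/\Q}(b)|\ll Y.
\]
The primes $p\le P$ in a range $U<p\le2U$ together involve $O(U^{2/5})$ polynomials $b$. Therefore
\[
\sum_{\substack{U<p\le2U\\ p\le P}}\frac{\mathrm{sp}_K(p)\log p}{\sqrt p}\ll U^{-1/10}Y.
\]
Summing over $U=Y,2Y,4Y,\dots$ gives $O(Y^{9/10})$. Together with \eqref{split} and \eqref{ordinary}, this proves the lemma.
\end{proof}

Let $\psi_K$ be the Artin character with $L(s,\psi_K)=\zeta_K(s)/\zeta(s)$. Thus $\psi_K(\tau)+1$ is the number of embeddings of $K$ fixed by $\tau$, and $\psi_K(\Fr_p)=a_K(p)$ for $p\nmid d_K$. It has degree $n-1$ and conductor $|d_K|$, and it is irreducible by double transitivity. The squares of primes also appear in the explicit formula, and we must bound them with a constant that does not depend on $n$.

\begin{lemma}[Squares of primes]\label{squarelem}
For every $K$ in the family,
\[
\sum_{\substack{p\le\sqrt P\\ p\nmid d_K}}\frac{|\psi_K(\Fr_p^2)|\log p}{p}\le\frac32Y+O(\log Y).
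\]
\end{lemma}

\begin{proof}
Let $\tau$ be uniformly distributed on the Galois group of the normal closure of $K$. By double transitivity, $\tau$ fixes a given embedding with probability $1/n$, and exchanges two given embeddings with probability $1/(n(n-1))$. So $\tau^2$ has on average exactly two fixed points, and the mean $\mu$ of $|\psi_K(\tau^2)|$ is at most $3$.

The normal closure has degree $O(1)$, and by \eqref{discbound} the logarithm of its discriminant is $O(Y)$. By Theorem A and the effective Chebotarev theorem \cite{LO},
\[
\sum_{p\le v,\ p\nmid d_K}|\psi_K(\Fr_p^2)|\log p=\mu v+O(Y\sqrt v\log v)\qquad(2\le v\le P).
\]
By partial summation, the primes $Y^3<p\le\sqrt P$ contribute at most $\mu Y/2+O(1)$. The primes $p\le Y^3$ trivially contribute $O(\log Y)$.
\end{proof}

\section{The test function}\label{test}

As in \cite{HB} and \cite{BTY}, we use a compactly supported weight under which all zeroes contribute with one sign. Constants do not matter to us, so the simplest choice suffices:
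\[
f(u)=\max\left(0,1-\frac{|u|}{Y}\right),\qquad\widehat f(v)=\int_{-\infty}^\infty f(u)e^{iuv}\,du=\frac{4\sin^2(Yv/2)}{Yv^2}\ge0 .
\]

\begin{lemma}[The explicit formula]\label{explicit}
Let $\psi$ be a non-trivial irreducible Artin character over $\Q$, of degree $m$ and conductor $\mathfrak f$. Write $-L'/L(s,\psi)=\sum_{\nu\ge1}\Lambda_\psi(\nu)\nu^{-s}$. Then for $Y\ge1$ and real $t$,
\[
2\Re\sum_{\nu\ge1}\frac{\Lambda_\psi(\nu)}{\nu^{1/2+it}}f(\log\nu)\le\log\mathfrak f+O(m\log(|t|+3)),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
By Theorem A, $L(s,\psi)$ is entire and its non-trivial zeroes are $1/2+i\gamma$ with $\gamma$ real. Weil's explicit formula (\cite{Weil}; see also \cite[\S5.5]{IK}) shows that the left side equals
\[
f(0)\log\mathfrak f+\frac1\pi\int_{-\infty}^\infty\widehat f(v-t)\,\Re\frac{L_\infty'}{L_\infty}\left(\frac12+iv\right)dv-\sum_\gamma\widehat f(\gamma-t).
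\]
Here $L_\infty(s)$ is a product of $m$ factors $\pi^{-s/2}\Gamma((s+a)/2)$ with $a\in\{0,1\}$. Its logarithmic derivative at $1/2+iv$ is $O(m\log(|v|+3))$. Since $\widehat f(v)\le\min(Y,4/(Yv^2))$, the integral is $O(m\log(|t|+3))$. The sum over $\gamma$ is non-negative, and we discard it.
\end{proof}

\section{Proof of Lemma \ref{mainlem}}\label{proof}

Given $\varepsilon>0$, fix an integer $N\ge\max(2,1600/\varepsilon)$. We may assume $P\ge10$, since otherwise the sum in the lemma is $O(1)$. Let $K$ be as in Definition \ref{famdef}, and put $\psi=\psi_K\otimes\chi$. This is irreducible of degree $n-1>1$, and its conductor is at most $|d_K|q^{n-1}$. By Lemma \ref{explicit} and \eqref{discbound},
\begin{equation}\label{step1}
2\Re\sum_{\nu\le P}\frac{\Lambda_\psi(\nu)}{\nu^{1/2+it}}f(\log\nu)\le3196.8\,Y+O(\LL).
\end{equation}

For all primes $p$ we have $|\Lambda_\psi(p^j)|\le n\log p$, and for $p\nmid qd_K$ we have
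\[
\Lambda_\psi(p^j)=\psi_K(\Fr_p^j)\chi(p)^j\log p.
\]
The terms of \eqref{step1} with $j\ge3$ therefore contribute $O(1)$. By \eqref{divisors}, the terms with $p\mid qd_K$ contribute $O(\sqrt{Y+\LL})$. By Lemma \ref{squarelem}, the remaining terms with $j=2$ contribute at most $3Y+O(\log Y)$ in absolute value, including the factor $2$. We put the primes dividing $qd_K$ back into the sum with $j=1$, using \eqref{divisors} once more, and obtain
\[
2\Re\sum_{p\le P}\frac{a_K(p)\chi(p)\log p}{p^{1/2+it}}f(\log p)\le3199.8\,Y+O(\sqrt Y+\LL).
\]

This holds for every $K$ in the family, so we may take the mean. Since $|\chi(p)p^{-it}f(\log p)|\le1$, Lemma \ref{biaslem} allows us to replace $\E\,a_K(p)$ by $-N\lambda(p)/\sqrt p$ at a cost of $O(Y^{9/10})$. Hence
\[
-2N\,\Re\sum_{p\le P}\frac{\lambda(p)\chi(p)\log p}{p^{1+it}}f(\log p)\le3199.8\,Y+O(Y^{9/10}+\LL)\le3200\,Y+O(\LL).
\]
We divide by $2N$ and recall that $1600/N\le\varepsilon$. The implied constant depends only on $A$ and $N$, so Lemma \ref{mainlem} is proved. \qed

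\begin{remark}
Artin holomorphy is needed only for the uniformity in $\chi$ and $t$. The function $L(s,\psi_K\otimes\chi)$ is a Hecke $L$-function of $K$ divided by the Dirichlet $L$-function of the primitive character inducing $\chi$. If we use only the first sentence of Theorem A, the zeroes of the denominator add $O(Y\LL)$ to the right side of \eqref{step1}, with an absolute implied constant. For fixed $\chi$ and $t$ this is overcome by enlarging $N$. So the lower bound and the non-vanishing in Theorem \ref{main}, and also Corollary \ref{curves}, follow from the Riemann hypothesis for Dedekind zeta-functions alone.
\end{remark}

\begin{remark}\label{poles}
Over a function field, the $L$-function of a constant abelian variety has poles on the line corresponding to $\sigma=1$. An upper bound to match Theorem \ref{main} would therefore have to use some property of number fields that function fields lack.
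\end{remark}

\end{document}
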